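\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\pun}{\mathcal{P}_1(\rd)}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\tf}{{\tilde f}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tz}{{\tilde z}}
\newcommand{\tPhi}{{\tilde \Phi}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof of the Fournier--Mouhot inequality]
{A short proof of the Fournier--Mouhot inequality for the spatially
homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate by which Fournier and Mouhot control
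the growth of the Kantorovich--Rubinstein distance along the non-cutoff
homogeneous Boltzmann equation. The idea is to bound the collision term only
at an optimal Kantorovich potential. The term carrying the infinite collision
rate then vanishes, so that no truncation and no Gronwall lemma are needed.

The resulting statement is slightly stronger than the original one: a
constant $8$ becomes $2$, and one integrability hypothesis is dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The equation}
Let $d\geq 2$. The spatially homogeneous Boltzmann equation for the velocity
distribution $f_t$ of a gas reads
\begin{equation}\label{be}
\partial_t f_t(v)=\int_\rd dv_*\int_{\Sp^{d-1}}d\sigma\,B(|v-v_*|,\theta)
\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $\theta$ is the angle between $v-v_*$ and $\sigma$, and
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v'_*=v+v_*-v'.
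$$

\subsection{Hypotheses on the collision kernel}
Our setting is that of Fournier--Mouhot \cite{FM}. There are a measurable
function $\Phi:\R_+\to\R_+$ and a nonnegative measure $\beta$ on $(0,\pi]$
such that
\begin{gather}
B(|v-v_*|,\theta)\sin^{d-2}\theta\,d\theta=\Phi(|v-v_*|)\,\beta(d\theta),
\tag{\bf A1}\\
\kappa_1:=\int_0^\pi\theta\,\beta(d\theta)<\infty. \tag{\bf A2}
\end{gather}
The mass of $\beta$ may be infinite, and $\Phi$ need be neither bounded nor
continuous. The main example is a repulsive force in $1/r^s$ with $s>3$ in
dimension $3$, for which $\Phi$ is a power function of exponent $(s-5)/(s-1)$.
The value $\Phi(0)$ plays no role in \eqref{be}, and for a negative power it
can be fixed arbitrarily.

\subsection{Goal, earlier work and the difficulty}
Without cutoff, uniqueness for \eqref{be} was first obtained for constant
$\Phi$, see Tanaka \cite{T} and Toscani--Villani \cite{TV}. Fournier \cite{F}
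then treated a class of bounded $\Phi$, and Desvillettes--Mouhot \cite{DM}
treated hard and moderately soft potentials in weighted Sobolev spaces.
Fournier and Mouhot removed the Sobolev regularity by means of a general
inequality on the Kantorovich--Rubinstein distance between two solutions
\cite[Theorem 2.2]{FM}. Related inequalities were later proved by
Fournier--Gu\'erin \cite{FG} for the quadratic cost and by
Friesen--R\"udiger--Sundar \cite{FRS} for the Enskog equation. See
Fournier--Perthame \cite{FP} for a survey of coupling methods.

Our goal is a simpler proof of \cite[Theorem 2.2]{FM}. The difficulty is the
following. When the equations for two solutions are tested against a
$1$-Lipschitz function $\varphi$ and subtracted, one meets the nonnegative
defect
\begin{equation}\label{defect}
|v-\tv|-\big(\varphi(v)-\varphi(\tv)\big)
\end{equation}
multiplied by the total collision rate, which is infinite. This is handled in
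\cite{FM} by cutting the small angles, cutting the large values of $\Phi$,
absorbing the defect with an exponential weight and a generalized Gronwall
lemma, and removing the two cutoffs in turn. An additional integrability
hypothesis controls the errors.

We avoid all these steps by choosing $\varphi$ first.
\begin{itemize}
\item If $\varphi$ is optimal in the dual formula for the distance, then
\eqref{defect} vanishes almost everywhere for every optimal coupling. The
collision term is then bounded by the triangle inequality, once the collisions
of the two systems are matched by a linear similarity. The bound is pointwise,
so no measurable parameterization of the collision spheres is required.
\item Optimal functions are enough to control the distance. This follows from
a telescoping sum, Fatou's lemma and the Arzel\`a--Ascoli theorem.
\end{itemize}

These ideas have precedents. Differentiating a maximum by freezing the
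maximizer is the envelope principle, see Milgrom--Segal \cite{MS}. The closest
use of it known to us is by Alfonsi--Corbetta--Jourdain \cite{ACJ}, who express
the derivative of the Wasserstein distance between two Markov jump processes
through Kantorovich potentials. They assume bounded jump rates and a moment of
order higher than that of the cost, so their theorem does not apply here.
Comparing a generator at two points where \eqref{defect} vanishes is how
M\"unch--Wojciechowski \cite[Theorem 2.1]{MW} characterize the Ollivier
curvature of graphs. The rotation underlying our similarity goes back to
Tanaka \cite{T} and is the one used in \cite[Lemma 3.1]{FM}; see also Rousset
\cite{Ro}, and Fournier--Mischler \cite{FMi} for Tanaka's lemma with constant
$1$ in dimension $3$. The splitting of two rates into their minimum and two
positive parts is taken from \cite{F,FM}.

No result of these papers is used below. Apart from elementary analysis, we
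rely only on the duality formula \eqref{dual}.

\subsection{Notation}
We write $x\land y=\min(x,y)$ and $x_+=\max(x,0)$. The probability measures
on $\rd$ with a finite first moment form the set $\pun$, and
$$
\ck=\big\{\varphi:\rd\to\R\ :\ \varphi\text{ is $1$-Lipschitz and }
\varphi(0)=0\big\},
\qquad \kappa=\kappa_1\frac{|\Sp^{d-2}|}2 .
$$

For $z\in\rd\setminus\{0\}$, let $S_z$ be the unit sphere of the hyperplane
$z^\perp$. Its surface measure $d\xi$ (the counting measure if $d=2$) has mass
$|\Sp^{d-2}|$. If $z=v-v_*$ and $\sigma=\cos\theta\,z/|z|+\sin\theta\,\xi$
with $\xi\in S_z$, then $v'=v+a(z,\theta,\xi)$, where
\begin{equation}\label{jump}
a(z,\theta,\xi)=\frac{\cos\theta-1}2\,z+\frac{\sin\theta}2\,|z|\,\xi,
\qquad |a(z,\theta,\xi)|=|z|\sin\frac\theta2\leq\frac\theta2\,|z|.
\end{equation}
For a Lipschitz function $\varphi$, we put $L_0\varphi=0$ and, for $z\neq0$,
$$
L_z\varphi(v)=\int_0^\pi\beta(d\theta)\int_{S_z}d\xi\,
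\big[\varphi(v+a(z,\theta,\xi))-\varphi(v)\big].
$$
By \eqref{jump} and {\bf (A2)}, this integral converges absolutely, and
\begin{equation}\label{bound}
|L_z\varphi(v)|\leq\kappa\,|z|\qquad\text{for all }\varphi\in\ck .
\end{equation}

\section{Main result}

We work with the measure solutions of \cite{FM}, written in integrated form.

\begin{defin}\label{dfsol}
Assume {\bf (A1-A2)}. A weak solution to \eqref{be} is a measurable family
$(f_t)_{t\in[0,T]}$ in $\pun$, with bounded first moments, such that
\begin{equation}\label{integ}
\int_0^Tdt\iint\Phi(|v-v_*|)\,|v-v_*|\,f_t(dv)f_t(dv_*)<\infty
\end{equation}
and, for all Lipschitz $\varphi$ and all $t\in[0,T]$,
\begin{equation}\label{wbe}
\int\varphi\,df_t=\int\varphi\,df_0
+\int_0^tds\iint A[\varphi](v,v_*)\,f_s(dv)f_s(dv_*),
\end{equation}
where $A[\varphi](v,v_*)=\Phi(|v-v_*|)\,L_{v-v_*}\varphi(v)$.
\end{defin}

In \cite[Definition 2.1]{FM}, the differentiated form of \eqref{wbe} is
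required at every time. That implies \eqref{wbe}, because the derivative is
integrable by \eqref{bound} and \eqref{integ}, and an everywhere
differentiable function with integrable derivative is the integral of its
derivative \cite[Theorem 7.21]{Ru}.

For $g,\tg\in\pun$, let $\mathcal H(g,\tg)$ be the set of couplings of $g$ and
$\tg$. The Kantorovich--Rubinstein theorem \cite[Theorems 1.3 and 1.14]{V}
states that
\begin{equation}\label{dual}
d_1(g,\tg):=\min_{R\in\mathcal H(g,\tg)}\int|v-\tv|\,R(dv,d\tv)
=\sup_{\varphi\in\ck}\int\varphi\,d(g-\tg).
\end{equation}
A coupling attaining the minimum is called \emph{optimal}, and a function
attaining the supremum is called a \emph{potential} for $(g,\tg)$.

\begin{theo}\label{main}
Assume {\bf (A1-A2)}, and let $f,\tf$ be two weak solutions to \eqref{be} on
$[0,T]$. For each $s\in[0,T]$, let $R_s$ be any optimal coupling of $f_s$ and
$\tf_s$. Writing $z=v-v_*$ and $\tz=\tv-\tv_*$, define $H_s\in[0,\infty]$ by
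\begin{multline*}
H_s=\kappa\iint R_s(dv,d\tv)\,R_s(dv_*,d\tv_*)
\Big[2\,\big(\Phi(|z|)\land\Phi(|\tz|)\big)\,|v-\tv|\\
+\big(\Phi(|z|)-\Phi(|\tz|)\big)_+\,|z|
+\big(\Phi(|\tz|)-\Phi(|z|)\big)_+\,|\tz|\Big].
\end{multline*}
Then
\begin{equation}\label{result}
d_1(f_t,\tf_t)\leq d_1(f_0,\tf_0)+\int_0^tH_s\,ds
\qquad\text{for every }t\in[0,T].
\end{equation}
\end{theo}

The proof does not use any measurability of $s\mapsto R_s$. If $H$ fails to be
measurable, \eqref{result} holds with the lower integral.

Theorem \ref{main} contains \cite[Theorem 2.2]{FM}, which is the same
inequality with $8$ in place of $2$, under the additional hypothesis that
$(1+|v|)\,\Phi(|v-v_*|)$ is integrable for both $dt\,f_t(dv)f_t(dv_*)$ and
$dt\,\tf_t(dv)\tf_t(dv_*)$. It can therefore be substituted for that theorem
in the applications to hard and soft potentials
\cite[Corollaries 2.3 and 2.4]{FM}, which we do not repeat.

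\section{Proof of the general inequality}

We begin by comparing two collision operators at a pair of points where the
defect \eqref{defect} vanishes.

\begin{lem}\label{contact}
Let $\varphi\in\ck$ and $v,\tv\in\rd$ satisfy
$\varphi(v)-\varphi(\tv)=|v-\tv|$. Then for all $z,\tz\in\rd$,
$$
L_z\varphi(v)-L_\tz\varphi(\tv)\leq\kappa\,|z-\tz|.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{contact}]
If $z=0$ or $\tz=0$, this is \eqref{bound}. Otherwise, choose orthonormal
coordinates $\rd=\C\times\R^{d-2}$ in which $z$ and $\tz$ belong to $\C$, and
put
$$
\lambda=\tz/z\in\C,\qquad M(x,y)=(\lambda x,|\lambda|\,y).
$$
Then $Mz=\tz$ and $O=M/|\lambda|$ is orthogonal. Hence $O$ maps $S_z$ onto
$S_\tz$, preserves the surface measure, and $a(\tz,\theta,O\xi)=Ma$, where
$a=a(z,\theta,\xi)$. Since $\big||\lambda|-1\big|\leq|\lambda-1|$, we get from
\eqref{jump} that
$$
|Ma-a|\leq|\lambda-1|\,|a|\leq\frac\theta2\,|z-\tz|.
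$$
Substitute $O\xi$ for $\xi$ in $L_\tz\varphi(\tv)$. The hypothesis on $v,\tv$
and the triangle inequality give
\begin{align*}
L_z\varphi(v)-L_\tz\varphi(\tv)
&=\int_0^\pi\beta(d\theta)\int_{S_z}d\xi\,
\big[\varphi(v+a)-\varphi(\tv+Ma)-|v-\tv|\big]\\
&\leq\int_0^\pi\beta(d\theta)\int_{S_z}d\xi\,|a-Ma|
\ \leq\ \kappa\,|z-\tz|. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h_s=d_1(f_s,\tf_s)$ and, for $\varphi\in\ck$,
$$
u_s(\varphi)=\int\varphi\,d(f_s-\tf_s),\qquad
q_s(\varphi)=\iint A[\varphi]\,d(f_s\otimes f_s-\tf_s\otimes\tf_s).
$$
The function
$m_s=\kappa\iint\Phi(|v-v_*|)\,|v-v_*|\,d(f_s\otimes f_s+\tf_s\otimes\tf_s)$
is integrable on $[0,T]$ by \eqref{integ}. From \eqref{dual}, \eqref{wbe} and
\eqref{bound},
\begin{equation}\label{facts}
h_s=\sup_\ck u_s,\qquad
u_t(\varphi)-u_r(\varphi)=\int_r^tq_s(\varphi)\,ds,\qquad
|q_s(\varphi)|\leq m_s .
\end{equation}
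By the Arzel\`a--Ascoli theorem, $\ck$ is a compact metrizable space for
locally uniform convergence. By dominated convergence, $u_s$ is continuous on
$\ck$ (use $|\varphi(v)|\leq|v|$), and so is $q_s$ when $m_s<\infty$ (use
\eqref{jump}). In particular, for each $s$ we can pick a potential
$\varphi_s$ for $(f_s,\tf_s)$.

\medskip

{\it Step 1.} We show that if $m_s<\infty$, then $q_s(\varphi)\leq H_s$ for
every potential $\varphi$ for $(f_s,\tf_s)$.

The defect \eqref{defect} is nonnegative, and its integral against $R_s$ is
$h_s-u_s(\varphi)=0$. So Lemma \ref{contact} applies to $R_s$-almost every
$(v,\tv)$. Abbreviate $\Phi=\Phi(|z|)$ and $\tPhi=\Phi(|\tz|)$. The lemma and
\eqref{bound} give, $R_s\otimes R_s$-almost everywhere,
\begin{align*}
&A[\varphi](v,v_*)-A[\varphi](\tv,\tv_*)\\
&\quad=(\Phi\land\tPhi)\big[L_z\varphi(v)-L_\tz\varphi(\tv)\big]
+(\Phi-\tPhi)_+L_z\varphi(v)-(\tPhi-\Phi)_+L_\tz\varphi(\tv)\\
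&\quad\leq\kappa\Big[(\Phi\land\tPhi)\big(|v-\tv|+|v_*-\tv_*|\big)
+(\Phi-\tPhi)_+|z|+(\tPhi-\Phi)_+|\tz|\Big].
\end{align*}
Integrate against $R_s\otimes R_s$. The left side gives $q_s(\varphi)$. The
right side gives $H_s$, since exchanging $(v,\tv)$ and $(v_*,\tv_*)$ leaves
$\Phi\land\tPhi$ unchanged.

\medskip

{\it Step 2.} Fix $t\in(0,T]$. For $n\geq1$, let $t_k=kt/n$, and write
$s_n=t_k$ when $s\in(t_{k-1},t_k]$. By \eqref{facts},
$$
h_t-h_0=\sum_{k=1}^n\big[h_{t_k}-h_{t_{k-1}}\big]
\leq\sum_{k=1}^n\big[u_{t_k}(\varphi_{t_k})-u_{t_{k-1}}(\varphi_{t_k})\big]
=\int_0^tq_s(\varphi_{s_n})\,ds .
$$
The last integrand involves finitely many test functions, so it is measurable,
and it is dominated by $m_s$. Fatou's lemma yields
\begin{equation}\label{fatou}
h_t-h_0\leq\int_0^t\limsup_{n\to\infty}q_s(\varphi_{s_n})\,ds .
\end{equation}
Now fix $s\in(0,t]$ with $m_s<\infty$. Take a subsequence which realizes this
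upper limit and along which $\varphi_{s_n}$ converges to some $\varphi\in\ck$.
By \eqref{facts}, $u_{s_n}\to u_s$ uniformly on $\ck$. Since $\varphi_{s_n}$
maximizes $u_{s_n}$ and $u_s$ is continuous, $\varphi$ maximizes $u_s$: it is a
potential for $(f_s,\tf_s)$. By continuity of $q_s$ and Step 1,
$$
\limsup_{n\to\infty}q_s(\varphi_{s_n})=q_s(\varphi)\leq H_s .
$$
As $m_s<\infty$ for almost every $s$, \eqref{result} follows from
\eqref{fatou}.
\end{proof}

\begin{rem}
If the differentiated form of \eqref{wbe} holds at every time, as in the
wording of \cite[Definition 2.1]{FM}, Step 2 can be shortened further. By
\eqref{facts}, $h$ is absolutely continuous. The function
$r\mapsto h_r-u_r(\varphi_s)$ is nonnegative and vanishes at $r=s$, so
$h'_s=q_s(\varphi_s)\leq H_s$ for almost every $s$. The telescoping sum serves
only to cover the integrated form, for which the times where
$r\mapsto u_r(\varphi)$ is not differentiable may depend on $\varphi$.
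\end{rem}

\end{document}
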